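\documentclass[12pt,reqno]{article}
\usepackage{amssymb,amsfonts,amsthm,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\bj}{\mathbf j}
\newcommand{\bk}{\mathbf k}
\newcommand{\bl}{\mathbf l}
\newcommand{\bx}{\mathbf x}
\newcommand{\hu}{\widehat u}
\newcommand{\hv}{\widehat v}
\newcommand{\hw}{\widehat w}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\dip}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\ddt}{\frac{d}{dt}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{notation}{Notation}
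\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}
\numberwithin{equation}{section}

\title{\textbf{A short proof of the asymptotic expansion for the Navier-Stokes equations with non-potential body forces}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hoang and Martinez showed that, for the three-dimensional periodic Navier-Stokes equations, a long-time expansion of the body force in polynomials times decaying exponentials is inherited by every Leray-Hopf weak solution, in the same Sobolev-Gevrey spaces. We give a short proof which starts from the definition of a weak solution and quotes no other result on these equations. Decay in Gevrey norms is derived directly from the energy inequality, by means of a Fourier multiplier that is constant at high frequencies. This removes the need for Galerkin approximations, strong solutions, weak-strong uniqueness and bootstrapping in the Sobolev exponent. One linear lemma then produces the expansion. Its finite-order version is obtained without loss of derivatives.
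\end{abstract}

\section{Introduction}\label{intro}

Consider the Navier-Stokes equations (NSE)
\begin{equation}\label{nse}
\frac{\partial u}{\partial t}+(u\cdot\nabla)u-\nu\Delta u=-\nabla p+f,\qquad \operatorname{div}u=0
\quad\text{on }\R^3\times(0,\infty),
\end{equation}
for a velocity $u$ and a pressure $p$, driven by a body force $f$. All fields are periodic in space, with the same period in the three directions, and $u$ and $f$ have zero average. We choose units in which the period is $2\pi$ and the viscosity is $\nu=1$. The question is how $u(t)=u(\cdot,t)$ behaves for large $t$ when $f(t)$ decays exponentially.

\begin{notation}
For a normed space $X$, the statement $\|g(t)\|_X=\cO(h(t))$ means that, for some $C>0$ and all sufficiently large $t$, one has $g(t)\in X$ and $\|g(t)\|_X\le Ch(t)$. An $X$-valued polynomial is a finite sum $\sum_{d\ge0}a_dt^d$ with $a_d\in X$.
\end{notation}

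\begin{definition}\label{expanddef}
Let $g_1,g_2,\ldots$ be $X$-valued polynomials. We write $g(t)\sim\sum_{n=1}^\infty g_n(t)e^{-nt}$ in $X$ if to each $N\ge1$ there corresponds $\delta>0$ with
\[
\Big\|g(t)-\sum_{n=1}^Ng_n(t)e^{-nt}\Big\|_X=\cO(e^{-(N+\delta)t}).
\]
\end{definition}

Expansions of this kind were discovered by Foias and Saut \cite{FS87}, for regular solutions with potential forces and in Sobolev norms; see \cite{FHS} for a survey. Hoang and Martinez carried them over to Gevrey norms \cite{HM1}, and then to non-potential forces \cite{HM2}. The main theorem of \cite{HM2}, restated as Theorem \ref{mainthm} below, says that every Leray-Hopf weak solution has such an expansion whenever the force has one. Subsequent work covers other kinds of decay \cite{CaH1,CaH2,H} and rotating fluids \cite{HT}.

The proof in \cite{HM2} has two stages. The first shows that $u(t)$ eventually decays in a Gevrey norm. A small strong solution is constructed by Galerkin approximation, and its identification with $u$ rests on weak-strong uniqueness. This step is applied twice in the Gevrey case, and repeatedly, one derivative at a time, in the Sobolev case. The second stage builds each term of the expansion eigenspace by eigenspace, and gives up one derivative at each order. The general theory in \cite[Section 3]{CaH2} also passes through small strong solutions, and \cite[Section 2]{H} refers back to \cite{HM2,HT} for exponentially decaying forces.

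Our aim is a simpler proof of the whole theorem. The main change is in the first stage, where we estimate the weak solution itself. A Leray-Hopf solution may be tested against trigonometric polynomials, which gives an equality, and against itself, which gives the energy inequality. Now if a Fourier multiplier $M$ is constant at high frequencies, then $M^2u$ is a positive multiple of $u$ minus a trigonometric polynomial. So there is an energy inequality for $Mu$. We take for $M$ a truncated Gevrey weight, and show that the nonlinear term obeys a bound independent of the truncation. A single estimate then gives the decay, in the Sobolev and Gevrey cases alike. In the second stage, the derivative lost in the nonlinear term is returned by the Stokes semigroup. The induction therefore runs in one fixed space, and the finite and infinite expansions have the same proof.

The ingredients have a history. Starting at a time of small enstrophy goes back to Leray \cite{Leray}, and Gevrey weights that grow with time to Foias and Temam \cite{FT}. Subtracting the energy balance of the low modes from the energy inequality is familiar from the study of the energy flux, see e.g.\ \cite{FMRT}. Truncating a multiplier and symmetrizing the resulting multilinear form is the basic device of the $I$-method \cite{CKSTT}. The induction on the decay rate, with its polynomial differential equations, is that of Foias and Saut \cite{FS87}. Lemma \ref{linlem} is a variant of \cite[Lemma 4.2]{HM2}; related linear lemmas with a gain of regularity appear in \cite[Theorem 3.2]{CaH2} and \cite[Section 3.2]{LLS}. What we believe to be new is the direct treatment of weak solutions in Lemma \ref{trilem} and Proposition \ref{decay}. None of the works above is needed to follow the proofs.

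Section \ref{bkg} fixes the setting and states the results. Section \ref{Gdecay} proves the decay estimate, and Section \ref{pfsec} derives the expansions from it.

\section{Background and main results}\label{bkg}

We equip $\Omega=(-\pi,\pi)^3$ with the normalized Lebesgue measure. Bold indices range over $\Z^3\setminus\{\mathbf 0\}$, and the dot denotes the bilinear product on $\C^3$. Let $H$ be the space of real vector fields
\[
u=\sum_\bk\hu_\bk e^{i\bk\cdot\bx},\qquad \hu_\bk\cdot\bk=0,\qquad |u|^2=\sum_\bk|\hu_\bk|^2<\infty,
\]
with the $L^2$ inner product $\ip{\cdot,\cdot}$, and let $\cV$ consist of the trigonometric polynomials in $H$. The Stokes operator $A$ multiplies $\hu_\bk$ by $|\bk|^2$. For $n\in\N$, the projection $R_n$ keeps the modes with $|\bk|^2=n$; it has finite rank and may be zero.

For $\alpha,\sigma\ge0$ put
\[
|u|_{\alpha,\sigma}^2=\sum_\bk|\bk|^{4\alpha}e^{2\sigma|\bk|}|\hu_\bk|^2,\qquad
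G_{\alpha,\sigma}=\{u\in H:|u|_{\alpha,\sigma}<\infty\},\qquad
E^{\infty,\sigma}=\bigcap_{\alpha\ge0}G_{\alpha,\sigma}.
\]
The space $V=G_{1/2,0}$ has the inner product $\dip{u,v}=\ip{A^{1/2}u,A^{1/2}v}$ and the norm $\|u\|\ge|u|$. The polynomials with values in $G_{\alpha,\sigma}$ and in $E^{\infty,\sigma}$ form the spaces $\cP^{\alpha,\sigma}$ and $\cP^{\infty,\sigma}$. An expansion or an equation holds in $E^{\infty,\sigma}$ when it holds in every $G_{\alpha,\sigma}$.

For $u,v,w\in V$ define $b$ and $B(u,v)\in V'$ by
\[
\ip{B(u,v),w}=b(u,v,w)=\int_\Omega((u\cdot\nabla)v)\cdot w .
\]
Thus $B(u,v)$ is the Leray projection of $(u\cdot\nabla)v$, and $B(\cV,\cV)\subset\cV$. After the gradient part of the force is absorbed in the pressure, \eqref{nse} becomes
\begin{equation}\label{fctnse}
\frac{du}{dt}+Au+B(u,u)=f.
\end{equation}
Throughout, $f\in L^2_{\rm loc}([0,\infty),H)$.

\begin{definition}\label{lhdef}
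A \emph{Leray-Hopf weak solution} of \eqref{fctnse} is a weakly continuous map $u:[0,\infty)\to H$, with $u\in L^2_{\rm loc}([0,\infty),V)$ and $u'\in L^{4/3}_{\rm loc}([0,\infty),V')$, such that
\begin{equation}\label{weak}
\ddt\ip{u,v}+\dip{u,v}+b(u,u,v)=\ip{f,v}
\end{equation}
as distributions on $(0,\infty)$ for each $v\in V$, and
\begin{equation}\label{energy}
|u(t)|^2\le|u(s)|^2+2\int_s^t\big(\ip{f,u}-\|u\|^2\big)\,d\tau\quad\text{for all }t\ge s,
\end{equation}
for $s=0$ and for almost every $s>0$.
\end{definition}

For $v\in\cV$, the function $\ip{u,v}$ is continuous and the other three terms of \eqref{weak} are locally integrable. Hence each $R_nu$ is locally absolutely continuous, and
\begin{equation}\label{modes}
\ddt R_nu+nR_nu=R_n\big(f-B(u,u)\big)\quad\text{a.e.}
\end{equation}
Besides the integrability of $u$, we shall use only \eqref{energy} and \eqref{modes}.

The first two statements are Theorem 2.2 and Corollary 2.5 of \cite{HM2}.

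\begin{theorem}[Asymptotic expansion]\label{mainthm}
Let $\sigma\ge0$ and $f_n\in\cP^{\infty,\sigma}$ for $n\ge1$, and suppose that
\[
f(t)\sim\sum_{n=1}^\infty f_n(t)e^{-nt}\quad\text{in }E^{\infty,\sigma}.
\]
Then for every Leray-Hopf weak solution $u$ of \eqref{fctnse} there are $q_n\in\cP^{\infty,\sigma}$, $n\ge1$, with
\[
u(t)\sim\sum_{n=1}^\infty q_n(t)e^{-nt}\quad\text{in }E^{\infty,\sigma}.
\]
For each $n\ge1$, the function $u_n(t)=q_n(t)e^{-nt}$ solves, in $E^{\infty,\sigma}$,
\begin{equation}\label{unODE}
\ddt u_n+Au_n+\sum_{\substack{k,l\ge1\\k+l=n}}B(u_k,u_l)=f_n(t)e^{-nt},\qquad t\in\R.
\end{equation}
\end{theorem}

\begin{corollary}\label{Vcor}
If every $f_n$ in Theorem \ref{mainthm} is $\cV$-valued, then so is every $q_n$. Each equation \eqref{unODE} is then a finite-dimensional linear system.
\end{corollary}

Both follow from a statement about finitely many terms in one space.

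\begin{theorem}[Finite asymptotic approximation]\label{finitethm}
Let $\alpha\ge1/2$, $\sigma\ge0$, $N\in\N$ and $\delta\in(0,1)$. Suppose that $f_1,\ldots,f_N\in\cP^{\alpha,\sigma}$ and
\begin{equation}\label{ffinite}
\Big|f(t)-\sum_{n=1}^Nf_n(t)e^{-nt}\Big|_{\alpha,\sigma}=\cO(e^{-(N+\delta)t}).
\end{equation}
Let $u$ be any Leray-Hopf weak solution of \eqref{fctnse}.
\begin{enumerate}[label={\rm(\roman*)}]
\item There are unique $q_1,\ldots,q_N\in\cP^{\alpha+1,\sigma}$ such that
\begin{equation}\label{ufinite}
\Big|u(t)-\sum_{n=1}^Nq_n(t)e^{-nt}\Big|_{\alpha+1/2,\sigma}=\cO(e^{-(N+\delta)t}).
\end{equation}
The functions $u_n=q_ne^{-nt}$ solve \eqref{unODE} in $G_{\alpha,\sigma}$ for $n\le N$.
\item If $\mu_1\ge\dots\ge\mu_N\ge\alpha$ and $f_n\in\cP^{\mu_n,\sigma}$ for $n\le N$, then $q_n\in\cP^{\mu_n+1,\sigma}$ and \eqref{unODE} holds in $G_{\mu_n,\sigma}$. If the $f_n$ all take values in $\cV$, or all in $E^{\infty,\sigma}$, then so do the $q_n$.
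\end{enumerate}
\end{theorem}

\begin{remark}
Theorem \ref{finitethm} contains the second main result of \cite{HM2}, its Theorem 2.6. There one is given $\mu_*\ge\alpha_*\ge N_*/2$ and $f_n\in\cP^{\mu_n,\sigma}$ with $\mu_n=\mu_*-(n-1)/2$, and \eqref{ffinite} is assumed for each $N\le N_*$ with $\alpha=\alpha_N=\alpha_*-(N-1)/2$ and $\delta=\delta_N$. The remainder is shown to be $\cO(e^{-(N+\varepsilon)t})$ in $G_{\alpha_N,\sigma}$ for $\varepsilon<\min\{\delta_1,\ldots,\delta_N\}$. Applying Theorem \ref{finitethm} for each $N$ gives the same assertions on the $q_n$, which do not depend on $N$ by \eqref{unique} below. It bounds the remainder in the stronger norm of $G_{\alpha_N+1/2,\sigma}$, and with $\varepsilon=\delta_N$.
\end{remark}

\section{Exponential decay in Gevrey and Sobolev spaces}\label{Gdecay}

Set $K=(\sum_\bk|\bk|^{-4})^{1/2}<\infty$. By the Young and Cauchy-Schwarz inequalities, non-negative sequences $x$ and $y$ satisfy
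\begin{equation}\label{conv}
\Big(\sum_\bk\Big(\sum_{\bj+\bl=\bk}x_\bj\frac{y_\bl}{|\bl|^2}\Big)^2\Big)^{1/2}
\le\|x\|_{\ell^2}\sum_\bl\frac{y_\bl}{|\bl|^2}\le K\|x\|_{\ell^2}\|y\|_{\ell^2}.
\end{equation}
Both of our nonlinear estimates come from \eqref{conv}. The first is standard, cf.\ \cite[Lemma 2.1]{HM1}, and is needed only in Section \ref{pfsec}.

\begin{lemma}\label{bilem}
For $\alpha\ge1/2$ and $\sigma\ge0$, one has
$|B(u,v)|_{\alpha,\sigma}\le4^{\alpha+1}K|u|_{\alpha+1/2,\sigma}|v|_{\alpha+1/2,\sigma}$.
\end{lemma}

\begin{proof}
If $\bj+\bl=\bk$, then $\hu_\bl\cdot\bj=\hu_\bl\cdot\bk$. So the $\bk$th coefficient of $B(u,v)$ has modulus at most $|\bk|\sum_{\bj+\bl=\bk}|\hu_\bl||\hv_\bj|$. With $s=2\alpha+1\ge2$, the inequality $|\bk|\le2\max\{|\bj|,|\bl|\}$ gives
\[
|\bk|^se^{\sigma|\bk|}\le2^s\big(|\bj|^{-2}+|\bl|^{-2}\big)\,|\bj|^se^{\sigma|\bj|}\,|\bl|^se^{\sigma|\bl|}.
\]
Apply \eqref{conv} to each of the two resulting terms.
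\end{proof}

Next we introduce the truncated weights. Given $\Lambda\ge1$ and a non-decreasing, subadditive function $\varphi:[0,\infty)\to[0,\infty)$, put
\begin{equation}\label{mdef}
\rho_\bk=\min\{|\bk|,\Lambda\},\qquad m_\bk=\rho_\bk e^{\varphi(\rho_\bk)},\qquad c=\Lambda^2e^{2\varphi(\Lambda)}.
\end{equation}
Let $M$ be the operator that multiplies $\hu_\bk$ by $m_\bk$, and let $D=cI-M^2$. Then $M$ is bounded on $H$ and on $V$. Since $m_\bk^2=c$ for $|\bk|\ge\Lambda$, the operator $D$ involves only the finitely many modes with $|\bk|<\Lambda$. The point of the next lemma is that its constant depends on neither $\Lambda$ nor $\varphi$.

\begin{lemma}\label{trilem}
For every $u\in V$, one has $|b(u,u,Du)|\le2K|Mu|\,\|Mu\|^2$.
\end{lemma}

\begin{proof}
All sums are over $\bj+\bk+\bl=\mathbf 0$. We have
\[
b(u,u,Du)=i\sum(\hu_\bl\cdot\bj)(\hu_\bj\cdot\hu_\bk)(c-m_\bk^2),
\]
and the series converges absolutely because only finitely many $\bk$ contribute. Pair each term with the one obtained by exchanging $\bj$ and $\bk$. As $\hu_\bl\cdot\bk=-\hu_\bl\cdot\bj$, the constant $c$ cancels, and
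\[
b(u,u,Du)=i\sum_{|\bj|<|\bk|}(\hu_\bl\cdot\bj)(\hu_\bj\cdot\hu_\bk)(m_\bj^2-m_\bk^2).
\]
The terms with $|\bj|\ge\Lambda$ vanish. In the others $|\bj|=\rho_\bj$ and $m_\bj\le m_\bk$, so
\[
|b(u,u,Du)|\le\sum_{|\bj|<|\bk|}\rho_\bj m_\bk^2\,|\hu_\bj||\hu_\bk||\hu_\bl|.
\]
From $\rho_\bk\le\rho_\bj+\rho_\bl$ we get $\varphi(\rho_\bk)\le\varphi(\rho_\bj)+\varphi(\rho_\bl)$. Also $\rho_\bk/\rho_\bl\le\max\{1,|\bk|/|\bl|\}$, and $|\bl|\le2|\bk|$ in this sum. Therefore
\[
\rho_\bj m_\bk\le\frac{\rho_\bk}{\rho_\bl}\,m_\bj m_\bl\le2\frac{|\bk|}{|\bl|}\,m_\bj m_\bl .
\]
Writing $w=Mu$, we conclude by the Cauchy-Schwarz inequality and \eqref{conv} that
\[
|b(u,u,Du)|\le2\sum|\bk||\hw_\bk|\cdot|\hw_\bj|\cdot\frac{|\bl||\hw_\bl|}{|\bl|^2}\le2K\|w\|\,|w|\,\|w\|.\qedhere
\]
\end{proof}

Any positive rate of decay is enough to start the induction of Section \ref{pfsec}, so we choose a convenient one.

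\begin{proposition}\label{decay}
Let $\alpha,\sigma\ge0$ and $|f(t)|_{\alpha,\sigma}=\cO(e^{-t/2})$. Then every Leray-Hopf weak solution of \eqref{fctnse} satisfies $|u(t)|_{\alpha+1/2,\sigma}=\cO(e^{-t/4})$.
\end{proposition}

\begin{proof}
\textit{Step 1: the initial time.} Let $\eta=1/(8K)$. By \eqref{energy} and $2\ip{f,u}\le|f|^2+\|u\|^2$,
\[
\int_0^\infty\|u\|^2d\tau\le|u(0)|^2+\int_0^\infty|f|^2d\tau<\infty.
\]
So there are arbitrarily large times $s$ for which \eqref{energy} holds and $\|u(s)\|<\eta/2$. Moving the origin of time to a large enough such $s$, we may assume that
\begin{equation}\label{small}
Z_0:=\|u(0)\|^2+2\cdot16^\alpha\int_0^\infty e^{\tau/2}|f(\tau)|_{\alpha,\sigma}^2\,d\tau<\eta^2.
\end{equation}

\textit{Step 2: the weight.} For $t,r\ge0$ let
\[
\varphi(t,r)=t/4+\min\{tr/4,\ \sigma r+2\alpha\ln(1+r)\}.
\]
As a function of $r$, it is non-negative, non-decreasing and concave, hence subadditive. Fix $\Lambda\ge1$, and define $m_\bk(t)$, $c(t)$, $M(t)$, $D(t)$ as above from $\varphi(t,\cdot)$. These are locally Lipschitz in $t$. Since $0\le\partial_t\varphi\le(1+r)/4$ a.e., we have $c'\ge0$ and
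\begin{equation}\label{mbounds}
m_\bk(0)\le|\bk|,\qquad m_\bk'\le\tfrac12|\bk|^2m_\bk,\qquad m_\bk\le4^\alpha e^{t/4}|\bk|^{2\alpha+1}e^{\sigma|\bk|}.
\end{equation}

\textit{Step 3: the energy inequality for $w=Mu$.} Fix $t>0$ and write $h=2\ip{f,u}-2\|u\|^2$. Multiply \eqref{energy} by $c'(s)\ge0$, integrate over $s\in(0,t)$, and add $c(0)$ times the case $s=0$. By Fubini's theorem,
\[
c(t)|u(t)|^2\le c(0)|u(0)|^2+\int_0^t\big(c'|u|^2+ch\big)\,d\tau.
\]
The function $\ip{Du,u}$ is a finite sum over modes. By \eqref{modes}, it is locally absolutely continuous and
\[
\ddt\ip{Du,u}=\ip{D'u,u}+2\ip{f,Du}-2\dip{u,Du}-2b(u,u,Du).
\]
Integrate this identity and subtract it from the preceding inequality. As $cI-D=M^2$, the result is
\[
|w(t)|^2\le|w(0)|^2+2\int_0^t\Big(\ip{M'u,w}+\ip{Mf,w}-\|w\|^2+b(u,u,Du)\Big)d\tau.
\]
By \eqref{mbounds}, we have $|w(0)|\le\|u(0)\|$, $\ip{M'u,w}\le\frac12\|w\|^2$, and
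\[
\ip{Mf,w}\le|A^{-1/2}Mf|^2+\tfrac14\|w\|^2\le16^\alpha e^{\tau/2}|f|_{\alpha,\sigma}^2+\tfrac14\|w\|^2.
\]
Together with Lemma \ref{trilem}, this yields
\begin{equation}\label{Z}
|w(t)|^2\le Z(t):=Z_0+4K\int_0^t\big(|w|-\eta\big)\|w\|^2d\tau\qquad\text{for all }t\ge0.
\end{equation}

\textit{Step 4: conclusion.} The integrand in \eqref{Z} is locally integrable, because $M$ and $|u|$ are locally bounded and $\|u\|^2$ is locally integrable. Thus $Z$ is continuous, and $Z(0)<\eta^2$ by \eqref{small}. If $t_1$ were the first time with $Z(t_1)=\eta^2$, then \eqref{Z} would give $|w|\le\eta$ on $[0,t_1]$, and so $Z(t_1)\le Z_0<\eta^2$. Hence there is no such time, and $|w(t)|\le\eta$ for all $t\ge0$.

For $t\ge4(\sigma+2\alpha)$, the minimum defining $\varphi$ equals its second entry. So $m_\bk(t)\ge e^{t/4}|\bk|^{2\alpha+1}e^{\sigma|\bk|}$ for $|\bk|\le\Lambda$. Letting $\Lambda\to\infty$, we obtain $|u(t)|_{\alpha+1/2,\sigma}\le\eta e^{-t/4}$ for these $t$.
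\end{proof}

\section{Proofs of main results}\label{pfsec}

Sums over $n<\beta$ are taken over positive integers and may be empty. The coefficients of an expansion are unique, in the following sense: for $H$-valued polynomials $r_n$,
\begin{equation}\label{unique}
\Big|\sum_{n<\beta}r_n(t)e^{-nt}\Big|=\cO(e^{-\beta t})\quad\text{implies}\quad r_n=0\text{ for all }n<\beta.
\end{equation}
Otherwise, multiplying by $e^{nt}$ for the least $n$ with $r_n\ne0$, we would find a non-zero polynomial that tends to zero.

For $n\in\N$, let $S_n=\sum_{\lambda\in\N,\,\lambda\ne n}(\lambda-n)^{-1}R_\lambda$. Then $(A-n)S_n=I-R_n$. Since $\lambda/|\lambda-n|\le n+1$, the operator $S_n$ maps $G_{\alpha,\sigma}$ boundedly into $G_{\alpha+1,\sigma}$. Given $p_n\in\cP^{\alpha,\sigma}$ and $\xi_n\in R_nH$, the finite sum
\begin{equation}\label{qdef}
q_n(t)=\xi_n+\int_0^tR_np_n(\tau)\,d\tau+\sum_{d\ge0}(-1)^dS_n^{d+1}p_n^{(d)}(t)
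\end{equation}
therefore belongs to $\cP^{\alpha+1,\sigma}$. When $\ddt+(A-n)$ is applied to it, the last sum telescopes to $(I-R_n)p_n$, and the other terms give $R_np_n$. Hence
\begin{equation}\label{qODE}
\Big(\ddt+A\Big)\big(q_n(t)e^{-nt}\big)=p_n(t)e^{-nt}\quad\text{in }G_{\alpha,\sigma},\qquad t\in\R.
\end{equation}

\begin{lemma}\label{linlem}
Let $\alpha,\sigma\ge0$, and let $\beta>0$ not be an integer. Let $y:[T,\infty)\to G_{\alpha+1/2,\sigma}$ and $g:[T,\infty)\to G_{\alpha,\sigma}$ be such that, for each $\lambda\in\N$, the function $R_\lambda y$ is locally absolutely continuous and $(R_\lambda y)'+\lambda R_\lambda y=R_\lambda g$ a.e. Suppose that
\[
\Big|g(t)-\sum_{n<\beta}p_n(t)e^{-nt}\Big|_{\alpha,\sigma}=\cO(e^{-\beta t}),\qquad\text{with }p_n\in\cP^{\alpha,\sigma}.
\]
Then there are $\xi_n\in R_nH$ for which the polynomials \eqref{qdef} satisfy
\[
\Big|y(t)-\sum_{n<\beta}q_n(t)e^{-nt}\Big|_{\alpha+1/2,\sigma}=\cO(e^{-\beta t}).
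\]
\end{lemma}

\begin{proof}
Subtract from $y$ the sum $\sum_{n<\beta}q_ne^{-nt}$ formed with $\xi_n=0$. By \eqref{qODE}, this reduces the lemma to the case where all $p_n$ vanish. Increasing $T$, we may then assume $|g(t)|_{\alpha,\sigma}\le Ce^{-\beta t}$ on $[T,\infty)$.

For $n<\beta$, the derivative of $e^{nt}R_ny$ is $e^{nt}R_ng$, which is of size $\cO(e^{-(\beta-n)t})$. So $e^{nt}R_ny$ has a limit $\xi_n$, and $R_ny-\xi_ne^{-nt}$ is $\cO(e^{-\beta t})$ in any norm on the finite-dimensional space $R_nH$.

It remains to bound $Qy$, where $Q=I-\sum_{n<\beta}R_n$. Let $\kappa$ be the least integer above $\beta$. Solving the equation for each $R_\lambda y$ with $\lambda\ge\kappa$ gives
\[
Qy(t)=e^{-(t-T)A}Qy(T)+\int_0^{t-T}e^{-\tau A}Qg(t-\tau)\,d\tau.
\]
For $\lambda\ge\kappa$ and $\tau>0$, the inequality $\lambda^{1/2}\le\kappa^{1/2}+(\lambda-\kappa)^{1/2}$ shows that $\lambda^{1/2}e^{-\lambda\tau}\le(\kappa^{1/2}+\tau^{-1/2})e^{-\kappa\tau}$. Consequently,
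\[
|Qy(t)|_{\alpha+1/2,\sigma}\le e^{-\kappa(t-T)}|y(T)|_{\alpha+1/2,\sigma}
+Ce^{-\beta t}\int_0^\infty(\kappa^{1/2}+\tau^{-1/2})e^{-(\kappa-\beta)\tau}d\tau,
\]
which is $\cO(e^{-\beta t})$.
\end{proof}

\subsection{Proof of Theorem \ref{finitethm}}

(i) For a non-integer $\beta\in[1/4,N+\delta]$, consider the following statement.
\begin{itemize}
\item[$(\mathcal H_\beta)$] There are $q_n\in\cP^{\alpha+1,\sigma}$, $n<\beta$, of the form \eqref{qdef} with
\begin{equation}\label{pdef}
p_n=f_n-\sum_{\substack{k,l\ge1\\k+l=n}}B(q_k,q_l),
\end{equation}
such that $U(t)=\sum_{n<\beta}q_n(t)e^{-nt}$ satisfies $|u(t)-U(t)|_{\alpha+1/2,\sigma}=\cO(e^{-\beta t})$.
\end{itemize}
By \eqref{ffinite}, $|f(t)|_{\alpha,\sigma}=\cO(e^{-t/2})$. So Proposition \ref{decay} applies and gives $(\mathcal H_{1/4})$, with $U=0$.

Assume $(\mathcal H_\beta)$, and let $\gamma$ be a non-integer with $\beta<\gamma\le\min\{\beta+1/4,N+\delta\}$. Both $u$ and $U$ are $\cO(e^{-t/4})$ in $G_{\alpha+1/2,\sigma}$. By Lemma \ref{bilem},
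\[
|B(u,u)-B(U,U)|_{\alpha,\sigma}=|B(u-U,u)+B(U,u-U)|_{\alpha,\sigma}=\cO(e^{-\gamma t}).
\]
If $k+l<\gamma$, then $k,l<\beta$. So \eqref{pdef} defines $p_n\in\cP^{\alpha,\sigma}$ for all $n<\gamma$, and $p_n$ is the coefficient of $e^{-nt}$ in $\sum_{k=1}^Nf_ke^{-kt}-B(U,U)$. The finitely many terms of this expression with $n>\gamma$ are $\cO(e^{-\gamma t})$ in $G_{\alpha,\sigma}$. With \eqref{ffinite}, we obtain
\[
\Big|f-B(u,u)-\sum_{n<\gamma}p_n(t)e^{-nt}\Big|_{\alpha,\sigma}=\cO(e^{-\gamma t}).
\]
In view of \eqref{modes}, Lemma \ref{linlem} applies to $y=u$ and $g=f-B(u,u)$, with the rate $\gamma$ and a large $T$. It provides polynomials of the form \eqref{qdef}, for $n<\gamma$, with a remainder $\cO(e^{-\gamma t})$ in $G_{\alpha+1/2,\sigma}$. By \eqref{unique}, those with $n<\beta$ coincide with the $q_n$ we already had. This proves $(\mathcal H_\gamma)$.

Finitely many such steps lead from $1/4$ to $N+\delta$. The statement $(\mathcal H_{N+\delta})$ contains \eqref{ufinite}. Equation \eqref{unODE} is \eqref{qODE} with $p_n$ given by \eqref{pdef}, and uniqueness is \eqref{unique}.

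(ii) We use induction on $n$. If $q_k\in\cP^{\mu_k+1,\sigma}\subset\cP^{\mu_n+1/2,\sigma}$ for all $k<n$, then $p_n\in\cP^{\mu_n,\sigma}$ by Lemma \ref{bilem}. So \eqref{qdef} gives $q_n\in\cP^{\mu_n+1,\sigma}$, and \eqref{qODE} holds in $G_{\mu_n,\sigma}$. The same induction works for $\cV$ and for $E^{\infty,\sigma}$, since $B$, $R_n$ and $S_n$ preserve both spaces.\qed

\subsection{Proofs of Theorem \ref{mainthm} and Corollary \ref{Vcor}}

For each $\alpha\ge1/2$ and $N\ge1$, the hypothesis on $f$ gives \eqref{ffinite} with some $\delta\in(0,1)$. Theorem \ref{finitethm}(i) yields $q_1,\ldots,q_N\in\cP^{\alpha+1,\sigma}$ that satisfy \eqref{ufinite} and \eqref{unODE}. By \eqref{unique}, the polynomial $q_n$ depends on neither $\alpha$ nor $N\ge n$. As $\alpha$ is arbitrarily large, $q_n\in\cP^{\infty,\sigma}$, and both the expansion and \eqref{unODE} hold in $E^{\infty,\sigma}$. This proves Theorem \ref{mainthm}. Corollary \ref{Vcor} follows from Theorem \ref{finitethm}(ii), because a $\cV$-valued polynomial involves only finitely many modes.\qed

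\begin{thebibliography}{99}

\bibitem{CaH1}
D.~Cao and L.~Hoang.
Long-time asymptotic expansions for Navier-Stokes equations with power-decaying forces.
arXiv:1803.05502.

\bibitem{CaH2}
D.~Cao and L.~Hoang.
Asymptotic expansions in a general system of decaying functions for solutions of the Navier-Stokes equations.
arXiv:1808.10535.

\bibitem{CKSTT}
J.~Colliander, M.~Keel, G.~Staffilani, H.~Takaoka, and T.~Tao.
Almost conservation laws and global rough solutions to a nonlinear Schr\"odinger equation.
\emph{Math. Res. Lett.}, 9:659--682, 2002.

\bibitem{FHS}
C.~Foias, L.~Hoang, and J.-C. Saut.
Navier and Stokes meet Poincar\'e and Dulac.
arXiv:1711.07184.

\bibitem{FMRT}
C.~Foias, O.~Manley, R.~Rosa, and R.~Temam.
Estimates for the energy cascade in three-dimensional turbulent flows.
\emph{C. R. Acad. Sci. Paris S\'er. I Math.}, 333:499--504, 2001.

\bibitem{FS87}
C.~Foias and J.-C. Saut.
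Linearization and normal form of the Navier-Stokes equations with potential forces.
\emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 4:1--47, 1987.

\bibitem{FT}
C.~Foias and R.~Temam.
Gevrey class regularity for the solutions of the Navier-Stokes equations.
\emph{J. Funct. Anal.}, 87:359--369, 1989.

\bibitem{H}
L.~Hoang.
The Navier-Stokes equations with body forces decaying coherently in time.
arXiv:2204.05247.

\bibitem{HM1}
L.~T. Hoang and V.~R. Martinez.
Asymptotic expansion in Gevrey spaces for solutions of Navier-Stokes equations.
\emph{Asymptot. Anal.}, 104:167--190, 2017. arXiv:1511.03523.

\bibitem{HM2}
L.~T. Hoang and V.~R. Martinez.
Asymptotic expansion for solutions of the Navier-Stokes equations with non-potential body forces.
\emph{J. Math. Anal. Appl.}, 462:84--113, 2018. arXiv:1707.07829.

\bibitem{HT}
L.~T. Hoang and E.~S. Titi.
Asymptotic expansions in time for rotating incompressible viscous fluids.
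arXiv:1910.09449.

\bibitem{Leray}
J.~Leray.
Sur le mouvement d'un liquide visqueux emplissant l'espace.
\emph{Acta Math.}, 63:193--248, 1934.

\bibitem{LLS}
R.~Liu, K.~Lu, and L.~Shi.
A Hartman-Grobman theorem for the Navier-Stokes equation on $\mathbb T^3$.
arXiv:2610.08058.

\end{thebibliography}

\end{document}
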